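\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf The Artin-Mumford curves are the most symmetric curves of their genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\F{\mathbb F}
\def\K{\mathbb K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime $p$. We prove that a curve of genus $(q-1)^2$ in characteristic $p$ has at most $2q^2(q-1)$ automorphisms, and that only the Artin-Mumford curves $(x^q-x)(y^q-y)=a$ attain this bound, provided that $q=p\ge 11$ or that $q$ exceeds an absolute constant. The bound fails for $q=3,5,7$. We also find the curve with the second largest group. For every odd $q>3$, and over every field of characteristic $p$, we show that the genus and an automorphism group of order $2q^2(q-1)$, of any structure, characterize the Artin-Mumford curves.
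\end{abstract}

\section{Introduction}

Let $\F$ be a field of characteristic $p>2$ and let $q$ be a power of $p$. For $a\in\F^*$, the Artin-Mumford curve $\cM_a$ is the nonsingular projective model of
\begin{equation}\label{am}
(x^q-x)(y^q-y)=a .
\end{equation}
Its genus is $g=(q-1)^2$. Over an algebraically closed field its automorphism group is
\begin{equation}\label{H}
H=(\F_q\times\F_q)\rtimes D_{q-1},\qquad |H|=2q^2(q-1),
\end{equation}
where $D_{q-1}$ is dihedral of order $2(q-1)$; see \cite{VM} for $q=p$ and \cite{KM} in general.

Arakelian and Korchm\'aros \cite{AK} proved, for $q=p$ and $\F=\F_p$, that $\cM_1$ is the only curve of genus $(p-1)^2$ with a group of $\F_p$-automorphisms isomorphic to $H$. Several extensions are known over algebraically closed fields; we quote them for $q>3$. Montanucci and Zini \cite{MZ} showed that a curve of genus $(q-1)^2$ over $\overline\F_p$ with an elementary abelian group of order $q^2$ has an equation $L_1(x)L_2(y)=1$ with additive polynomials $L_1,L_2$. Arakelian and Kian \cite{AKi} treated all groups of order $p^2$. Kazemifard \cite[Theorem 1.2]{Ka} classified, in every genus, the solvable groups $G$ with $|G|>\max\{108(g-1),\sqrt2(g-1)^{3/2}\}$, assuming that the $p$-rank is positive or that $O_p(G)=1$. The curves (\ref{am}) form one of the four resulting families. Each of these characterizations requires either a subgroup of order $q^2$ or solvability.

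In this paper we assume only a lower bound on the number of automorphisms, with no condition on the structure of the group, on the prime factors of its order, or on the $p$-rank.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $q$ be a power of an odd prime $p$, with $q=p\ge11$ or $q\ge q_0$. Let $\cX$ be a curve of genus $(q-1)^2$ over an algebraically closed field of characteristic $p$. If
$$|\Aut(\cX)|>2q^2(q-2),$$
then one of the following holds.
\begin{itemize}
\item[(i)] $\cX$ is an Artin-Mumford curve $\cM_a$, and $|\Aut(\cX)|=2q^2(q-1)$.
\item[(ii)] $\cX$ is the curve $\cN:\ y^q-y=x^{2q-1}$, and $|\Aut(\cX)|=q(q-1)(2q-1)$.
\end{itemize}
In particular, every curve of genus $(q-1)^2$ in characteristic $p$ has at most $2q^2(q-1)$ automorphisms, and only the Artin-Mumford curves have that many.
\end{theorem}

For primes, which is the setting of \cite{AK}, the range is best possible: the bound $2p^2(p-1)$ is false for $p=3,5,7$; see Example \ref{ex}. We have not computed $q_0$, and the bound remains open for the finitely many proper prime powers below it. For groups of order exactly $|H|$, the next theorem covers these values too, as well as arbitrary ground fields.

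\begin{theorem}\label{main2}
Let $q$ be any power of an odd prime $p$, and let $\cX$ be a curve of genus $(q-1)^2$ over a field $\F$ of characteristic $p$. Suppose that $\Aut_\F(\cX)$ has a subgroup $G$ of order $2q^2(q-1)$. If $q=3$, suppose also that $G$ fixes no geometric point. Then $\F_q\subseteq\F$, and $\cX$ is isomorphic over $\F$ to $\cM_a$ for some $a\in\F^*$. If $\F=\F_q$, one may take $a=1$.
\end{theorem}

A group isomorphic to $H$ cannot fix a point, because $D_{q-1}$ is not cyclic. So Theorem \ref{main2} contains the theorem of \cite{AK}. For $q$ as in Theorem \ref{main}, the inequality $|\Aut_\F(\cX)|\ge 2q^2(q-1)$ alone gives the same conclusion.

To handle nonsolvable groups we follow Giulietti and Korchm\'aros \cite{GK} in using the parity of the genus to control the Sylow $2$-subgroups. The simple groups that remain are excluded by Swan conductors and by congruences derived from $2g-2=2q(q-2)$.

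\section{Preliminary Results}

A curve is projective, smooth and geometrically irreducible. Points are taken over an algebraically closed field $\K$ of characteristic $p>2$. Our general references are \cite{HKT} for curves, \cite[Chapter IV]{Se1} for ramification groups, and \cite{Hu} for finite groups, including Dickson's list of the finite subgroups of $\PGL(2,\K)$.

Let $G$ be a finite automorphism group of a curve $\cX$ of genus $g$. The stabilizer of a point $P$ has the form $G_P=Q\rtimes C$, where $Q=G_P^{(1)}$ is a $p$-group and $C$ is cyclic of order prime to $p$. We call $P$ and its orbit \emph{wild} if $Q\ne1$, and \emph{tame} otherwise. The \emph{jump} of $\sigma\in Q\setminus\{1\}$ is the largest $i$ with $\sigma\in G_P^{(i)}$. At a wild point we put
$$n=|Q|,\quad c=|C|,\quad \ell=\frac{|G|}{nc},\quad \delta=\delta(Q)=\sum_{i\ge1}\big(|G_P^{(i)}|-1\big),\quad \eta=\frac{\delta-1}{nc},$$
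and we denote the smallest jump by $m$. The Riemann-Hurwitz formula reads
\begin{equation}\label{rh}
\frac{2g-2}{|G|}=2g(\cX/G)-2+\sum_{\text{wild orbits}}(1+\eta)+\sum_{\text{tame orbits}}\Big(1-\frac1{|G_P|}\Big).
\end{equation}

All jumps at $P$ are congruent modulo $p$. The group $G_P^{(i)}/G_P^{(i+1)}$, $i\geq 1$, embeds in $\K$ in such a way that $C$ acts by $\theta^i$, where $\theta$ is the faithful character of $C$ on the cotangent space at $P$. For $N$ normal in $Q$, transitivity of the different gives
\begin{equation}\label{tr}
\delta(Q)=\delta(N)+|N|\,\delta(Q/N).
\end{equation}
If $M$ is a representation of $G_P$ over a field of characteristic different from $p$, its Swan conductor
$$\sw(M)=\sum_{i\ge1}\frac{|G_P^{(i)}|}{|G_P|}\,\dim\big(M/M^{G_P^{(i)}}\big)$$
is an integer \cite[\S19]{Se2}. A \emph{simple quotient} of $Q$ is a chief factor of $G_P$ of the form $V=Q/N$. It is a simple $\F_p[C]$-module, and it acts on $\cX/N$ with a single jump at the point below $P$.

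\begin{lemma}\label{local}
Let $P$ be a wild point.
\begin{itemize}
\item[(i)] A subgroup of $C$ centralizing an element of jump $i$ has order dividing $i$. Moreover $\delta$ is even, $c\mid\delta$, $\delta\ge m(n-1)$ and $\delta\equiv-m\pmod p$.
\item[(ii)] Let $V$ be a simple quotient of $Q$, of order $v$ and jump $u$, and let $c_V$ be the order of the group induced by $C$ on $V$. The eigenvalues of $\gamma\in C$ on $V$ are the conjugates of $\theta(\gamma)^u$ over $\F_p$. Also $c_V\mid v-1$, $c\le uc_V$, and
$$\frac{\delta}{nc}\ge\Big(1-\frac1v\Big)\frac uc\ge\Big(1-\frac1v\Big)\frac1{c_V}\ge\frac1v.$$
\item[(iii)] If $Q$ acts nontrivially on a $k$-dimensional representation of $G_P$ in characteristic different from $p$, then $\delta/(nc)\ge 2/(3k)$. If $Q$ acts nontrivially on the orbit $G(P)$, then $\delta/(nc)\ge1/(\ell-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first claim follows from the action by $\theta^i$. The number $\delta$ is the sum of the jumps of the $n-1$ nontrivial elements of $Q$, and by the first claim each $C$-orbit contributes a multiple of $c$. The other claims are immediate.

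(ii) On $\cX/N$ the character $\theta$ is replaced by its conjugate $\theta^{|N|}$. Hence $V\cong\F_p(\theta(\gamma)^u)$ for a generator $\gamma$ of $C$, and $c_V=c/\gcd(c,u)$. By (\ref{tr}), $\delta\ge (n/v)u(v-1)$.

(iii) In both cases the Swan conductor is positive, hence at least $1$. In the first case use $|G_P^{(i)}|\le\frac32(|G_P^{(i)}|-1)$ whenever $G_P^{(i)}\neq1$. In the second take the permutation representation. As $P$ is fixed, the invariants of $G_P^{(i)}$ have codimension at most $(\ell-1)(1-1/|G_P^{(i)}|)$.
\end{proof}

For $g\ge2$ we put $\rho=|G|/(2g-2)$. The next lemma is a variant of the classical analysis of short orbits; compare \cite[Theorem 11.56]{HKT}.

\begin{lemma}\label{types}
If $\rho>6$, then $\cX/G$ is rational and $G$ has one of the following types.
\begin{itemize}
\item[(T)] There are exactly three short orbits, all tame.
\item[(A)] The short orbits are two wild ones, or one wild one and two with stabilizers of order $2$. Here $1/\rho=\sum\eta$ and $2g-2=\sum\ell(\delta-1)$, the sums running over the wild orbits.
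\item[(B)] There is one wild orbit and at most one tame short orbit. Let $e$ be the order of a stabilizer in the latter and let $\ell'=|G|/e$; if there is none, use a long orbit instead, so that $e=1$. Here $1/\rho=\eta-1/e$ and $2g-2=\ell(\delta-1)-\ell'$.
\end{itemize}
\end{lemma}
\begin{proof}
In (\ref{rh}) a wild orbit contributes more than $1$, and a tame short orbit contributes $1/2$ or at least $2/3$. In all other configurations the right side is nonpositive or at least $1/6$.
\end{proof}

We often use two consequences of (\ref{rh}) and of the simple connectedness of the line. A tame Galois cover of the line with at most two branch points is cyclic, rational, and totally ramified over its branch points. A $p$-group with rational quotient is generated by its point stabilizers; so, if it has just one short orbit, that orbit is a point. We also need the following known results.
\begin{itemize}
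\item[(R1)] On a curve of genus $g\ge2$, a group of order prime to $p$ has order at most $42(2g-2)$, and at most $4g+2$ if it fixes a point. A $p$-group fixing a point has order at most $3g^2$. See \cite[Theorems 11.56, 11.60, 11.78]{HKT}. In genus $1$, automorphism groups are solvable and point stabilizers have order at most $24$.
\item[(R2)] Let $g\geq2$, $|Q|=p$, and let $\cX/Q$ be rational. Then $Q$ is normal in $\Aut(\cX)$, unless $\cX$ is a curve (\ref{am}) with $q=p$, a curve $y^p-y=x^\lambda$ with $\lambda\mid p+1$, or a curve of genus $2$ with $p=3$ \cite[Theorem 7]{VM}.
\item[(R3)] A nonabelian finite simple group has $2$-rank at least two. Those of $2$-rank two are among $\PSL(2,r)$, $\PSL(3,r)$, $\PSU(3,r)$ with $r$ odd, $\PSU(3,4)$, $A_7$ and $M_{11}$ \cite{ABG}.
\end{itemize}

\section{Background on the Artin-Mumford curves and their genus}

From now on $\cX$ has genus $g=(q-1)^2$, so that $2g-2=2q(q-2)$.

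The group $H$ acts on $\cM_a$ through the translations by $\F_q\times\F_q$, the maps $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ with $\lambda\in\F_q^*$, and the interchange of $x$ and $y$. The curve $\cN$ also has genus $(q-1)^2$. It admits the maps $(x,y)\mapsto(\lambda x,\lambda^{2q-1}y+b)$ with $\lambda^{2q-1}\in\F_q^*$ and $b\in\F_q$. Thus both cases of Theorem \ref{main} occur. We shall recognize $\cM_a$ as follows.

\begin{lemma}\label{rec}
Let $\cX$ be defined over $\F$, and let $Q_1\times Q_2\le\Aut_\F(\cX)$ with $|Q_1|=|Q_2|=q$. Suppose that there are sets $\Omega_1,\Omega_2$ of $q$ points each, such that $Q_i$ fixes $\Omega_i$ pointwise and is regular on the other set. Suppose that a cyclic group $C\le\Aut_\F(\cX)$ of order $q-1$ normalizes each $Q_i$. Then $\F_q\subseteq\F$ and $\cX\cong\cM_a$ over $\F$. If $q=p$ and $\F=\K$, the group $C$ is not needed.
\end{lemma}
\begin{proof}
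From $2q(q-2)\ge q(2g(\cX/Q_i)-2)+2q(q-1)$ we see that $\cX/Q_i$ has genus $0$ and that $\Omega_i$ is the whole fixed set of $Q_i$. The group $Q_1C$ acts faithfully on $\cX/Q_2$. Since $C$ is tame, its two fixed points there are separable over $\F$. One of them is the unique fixed point of $Q_1$, which lies below $\Omega_1$. Hence both are $\F$-rational.

Choose a coordinate $x$ on $\cX/Q_2$, defined over $\F$, with its pole at the fixed point of $Q_1$ and its zero at the other fixed point of $C$. Then $C$ acts by the scalars $\F_q^*$, so $\F_q\subseteq\F$. After scaling $x$, the group $Q_1$ acts by the translations by $\F_q$. The set $x(\Omega_2)$ is a $C$-invariant coset of $\F_q$, so it is $\F_q$. If $q=p$ and $\F=\K$, this normalization can be achieved without $C$.

Now $x^q-x$ has divisor $q\Omega_2-q\Omega_1$. Symmetrically, there is a coordinate $y$ on $\cX/Q_1$ such that $y^q-y$ has the opposite divisor. This gives (\ref{am}) with $a\in\F^*$. Finally $\F(\cX)=\F(x,y)$ because $Q_1\cap Q_2=1$.
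\end{proof}

The genus restricts all Sylow subgroups.

\begin{lemma}\label{sylp}
Let $S\le\Aut(\cX)$ be a $p$-group with $|S|\ge q^2$. Then $|S|=q^2$, the curve $\cX/S$ is rational, and one of the following holds.
\begin{itemize}
\item[(i)] $S$ has exactly two short orbits, both of length $q$, and all its jumps equal $1$.
\item[(ii)] $p=3$, and the only short orbit of $S$ is a fixed point.
\end{itemize}
\end{lemma}
\begin{proof}
The left side of (\ref{rh}) is less than $2$, and each short orbit contributes at least $2-2/n\ge4/3$. If $\cX/S$ is not rational, it is therefore elliptic, with one short orbit. Then $2q(q-2)=\ell(n-1+\delta)$ gives $\ell\mid q$ and $2q(q-2)\ge 2q^2-2q$, which is false. So $\cX/S$ is rational and there are one or two short orbits.

If there is one, it is a point and $\delta=2g+|S|-1\equiv1\pmod p$. Thus $m\equiv-1\pmod p$ and $(m-1)(|S|-1)\le2(q-1)^2$. This forces $m=2$, $p=3$ and $|S|=q^2$.

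If there are two, then $2g-2\ge 2|S|/3$, so $|S|=q^2$. Let $\ell_1\le\ell_2$ be their lengths and write $\delta_i=n_i-1+x_i$, with $x_i\ge0$ even. Then (\ref{rh}) becomes
$$\ell_1x_1+\ell_2x_2=2\ell_1+2\ell_2-4q.$$
Hence $\ell_1\mid q$, and then $x_2=0$. If $\ell_2\le q$ we obtain (i). Suppose that $\ell_2>q$. Then $x_1<2\ell_2/\ell_1=2n_1/n_2\le n_1-1$, so $m_1=1$ and $p\mid x_1$ by Lemma \ref{local}(i). But $x_1=2+2\ell_2/\ell_1-4q/\ell_1\equiv\pm2\pmod p$, a contradiction.
\end{proof}

\begin{lemma}\label{sylpi}
Let $\pi\ne p$ be a prime. Every section of $\Aut(\cX)$ which is a $\pi$-group has a cyclic subgroup whose index divides $2(q-2)$. In particular, every section of $\Aut(\cX)$ has $2$-rank at most two.
\end{lemma}
\begin{proof}
By (\ref{rh}), the length of the shortest orbit of a Sylow $\pi$-subgroup divides $2g-2$, and the corresponding stabilizer is cyclic. The property passes to subgroups and quotients.
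\end{proof}

\begin{example}\label{ex}
The bound $2p^2(p-1)$ fails for $p=3,5,7$.

For $p=3$, the curve $y^2=x^9-x$ has genus $4$ and admits the $144>36$ maps $(x,y)\mapsto(\lambda^2x+b,\lambda y)$ with $\lambda^{16}=1$, $b\in\F_9$. Those with $\lambda^4=1$ form a group of order $36$, so the extra hypothesis for $q=3$ in Theorem \ref{main2} is needed.

For $p=7$, the Fermat curve of degree $10$ has genus $36$ and at least $600>588$ automorphisms.

For $p=5$, the function $(x^2+8x-2)^3/x^2$ has derivative $4(x+1)^2(x^2+8x-2)^2/x^3$. It defines a tame cover with three branch points, of cycle types $(3,3)$, $(3,1,1,1)$ and $(4,2)$. The monodromy group is primitive: a $3$-cycle preserves no partition into pairs, and a partition into two triples would give a double cover with at most one branch point. Hence it is $A_6$. The Galois closure has genus $16$ and at least $360>200$ automorphisms.
\end{example}

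\section{Curves with more than $2q^2(q-2)$ automorphisms}

In this section and the next, $q\ge9$ and $G\le\Aut(\cX)$ has order greater than $2q^2(q-2)$. Equivalently,
$$\rho>q.$$
We examine the three types of Lemma \ref{types}. The divisibility argument at the end of the following proof also appears in \cite[Lemma 3.5]{Ka}.

\begin{proposition}\label{A}
If $G$ has type (A), then $|G|=2q^2(q-1)$ and $G$ has subgroups $Q_1,Q_2,C$ as in Lemma \ref{rec}.
\end{proposition}
\begin{proof}
At each wild point $\eta<1/q$. As $\eta\ge\delta/(2nc)$, Lemma \ref{local}(ii) shows that every simple quotient of $Q$ has order $v>q/2$. Hence $v\ge q$ and $\delta\ge q-1$.

\emph{Suppose that some wild orbit $\Omega$ has length $\ell\ge q$.} There $\delta\le2q-3$, so $n=q$, $m=1$ and $\delta=q-1$. From $c\mid\delta$ and $\eta<1/q$ we get $c=q-1$. A second wild orbit would have $\eta'<1/q-\eta=1/(q^2-q)$. Its simple quotients would have order greater than $(q^2-q)/2$, hence at least $q^2$, giving $2g-2\ge q(q-2)+q^2-2$. This is too large. So $\Omega$ is the only wild orbit, $\ell=2q$ and $|G|=2q^2(q-1)$.

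The group $C$ is transitive on $Q\setminus\{1\}$, so all these elements have the same number $\varphi\ge1$ of fixed points. Formula (\ref{rh}) for $Q$ gives $q\,g(\cX/Q)+\varphi(q-1)=q(q-1)$. Hence $\varphi=q$ and $\cX/Q$ is rational. By Burnside's lemma, $Q$ has $q+1$ orbits on $\Omega$. They form a $C$-invariant subset of the line $\cX/Q$, which must consist of the two fixed points of $C$ and one regular orbit. One of the two fixed points is $\{P\}$. So the lengths of the $Q$-orbits satisfy $1+s+(q-1)s'=2q$, with $s,s'$ powers of $p$. Therefore $s'=1$ and $s=q$.

Thus $Q_1=Q$ fixes a set $\Omega_1$ of $q$ points and is regular on $\Omega_2=\Omega\setminus\Omega_1$. Distinct conjugates of $Q$ have disjoint fixed sets. So there is just one other conjugate $Q_2$, and it fixes $\Omega_2$. The common normalizer of $Q_1$ and $Q_2$ has index $2$ and contains $Q_1$, $Q_2$ and $C$. As $Q_1\cap Q_2=1$, the two groups commute, as required.

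\emph{Suppose that all wild orbits have length less than $q$.} If $Q$ moved a point of $G(P)$, Lemma \ref{local}(iii) would give $\eta\ge(1-1/\delta)/(q-2)\ge1/(q-1)$. So $Q$ fixes $G(P)$ pointwise and is normal in $G$. Let $Q'$ belong to a second wild orbit. If $Q\not\le Q'$, then $Q/(Q\cap Q')$ maps onto a simple quotient of $Q$, and the second orbit has at least $q$ points. By symmetry, $Q=Q'$.

So $\cX/Q\to\cX/G$ is tame, and (\ref{rh}) shows that $2-2g(\cX/Q)$ is the number of wild points. Hence $\cX/Q$ is rational and there are exactly two wild points $P_1,P_2$. Both are fixed by $QC$, and $\delta_1+\delta_2=2g$. Thus $n\le g+1$, and so $n\le q^2/3$.

The characters $\theta_1^n$ and $\theta_2^n$ of $C$ at its two fixed points on $\cX/Q$ are mutually inverse, so $\theta_2=\theta_1^{-1}$. Let $V$ be a simple quotient of $Q$, of order $v=p^f$, with jumps $u_1,u_2$ at $P_1,P_2$. Comparing eigenvalues, we find $0\le j<f$ such that $c$ divides both $u_1+u_2p^j$ and $u_2+u_1p^{f-j}$. Hence $c\le(1+\sqrt v)\max\{u_1,u_2\}$. At the point with the larger jump, Lemma \ref{local}(ii) gives
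$$\frac1q>\eta\ge\frac{(1-1/\delta)(1-1/v)}{1+\sqrt v}\ge\frac{q-2}{q(1+q/\sqrt3)},$$
which is false for $q\ge9$.
\end{proof}

\begin{proposition}\label{fix}
If $G$ has type (B) and fixes a point, then $\cX\cong\cN$ and $|G|=q(q-1)(2q-1)$.
\end{proposition}
\begin{proof}
Here $G=Q\rtimes C$. The cover $\cX/Q\to\cX/G$ is tame with at most two branch points, so $\cX/Q$ is rational and
\begin{equation}\label{del}
\delta=2(q-1)^2+n-1.
\end{equation}
Hence $m\equiv-1\pmod p$ and $(m-1)(n-1)\le2(q-1)^2$. In particular $n\le q^2$, with equality only if $m=2$ and $p=3$. As $nc>2q^2(q-2)$, we have $\delta/(nc)<2/q$. By Lemma \ref{local}(ii), every simple quotient $V$ of $Q$ satisfies
\begin{equation}\label{cV}
v\ge q,\qquad c_V>(q-1)/2 .
\end{equation}
Fix such a quotient $V=Q/N$ with $N\ge G_P^{(m+1)}$. Its jump is $m$. Put $t=|N|\le q$, and let $d$ be the largest power of $p$ dividing $m+1$.

\medskip
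\emph{Claim. Suppose that $N\ne1$ and that all chief factors of $G$ within $N$ have order less than $q$. Then $C$ induces on $Q$ a group of order $c_V$. Let $C_0$ be the subgroup of that group acting trivially on $N$, and let $c_0=|C_0|$. Then $c_V\le c_0(t-1)$ and $c_0\le d+1$. If $c_0>1$, then $N=[Q,Q]$ is central in $Q$.}

By Maschke's theorem and (\ref{cV}), $N$ is the Frattini subgroup $\Phi(Q)$. This gives the first assertion. A cyclic $p'$-group acting faithfully on $N$ is faithful on $N/\Phi(N)$, so its order is less than $t$. Hence $c_V\le c_0(t-1)$.

Let $c_0>1$. Then $C_0$ fixes no nonzero vector of $V$, so $Q=[Q,C_0]$. The centralizer of $N$ in $QC_0$ is normal and contains $C_0$, hence it contains $Q$. By coprime action $C_0$ has no nontrivial fixed element in $Q/[Q,Q]$, so $N=[Q,Q]$.

To prove $c_0\le d+1$ we may assume $c_0>2$. Let $\chi$ be an irreducible character of $Q$ which is nontrivial on $N$ and has the least degree $d_0$ among such characters. Its central character, applied to commutators, gives a nonzero $C_0$-invariant alternating form on $V$, whose radical has index $d_0^2$. As a $C_0$-module, $V$ is a sum of copies of $\F_p(\zeta)$, with $\zeta$ of order $c_0$. So $\F_p(\zeta)$ is self-dual and has order at most $d_0^2$. Self-duality means that $|\F_p(\zeta)|=s^2$ and $\zeta^s=\zeta^{-1}$. Hence $c_0\le d_0+1$.

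Now decompose the regular representation of $Q$, taking Swan conductors with respect to $Q$:
$$\delta=\sum_\psi\psi(1)\sw(\psi)\equiv m(v-1)\pmod{d_0}.$$
As $d_0$ divides $q$, $v$ and $n$, comparison with (\ref{del}) gives $d_0\mid m+1$. So $d_0\le d$, and the Claim is proved.

\medskip
\emph{The case $v>q$ is impossible.} Here $t<q$. If $t=1$, then $\delta=m(v-1)$, and (\ref{del}) gives $m\equiv-1\pmod q$. Then $(q-2)(3q-1)\le2(q-1)^2$, which is false. So the Claim applies and $c_V\le(d+1)(t-1)$.

Suppose that $m>2$. Then $m\ge4$, and $m\ge5$ if $p=3$. From $(m-1)pqt\le(m-1)n<2q^2$ we get
$$dt<\frac{2(m+1)}{p(m-1)}\,q\le q.$$
So $dt\le q/3$ and $c_V<4q/9\le(q-1)/2$, contrary to (\ref{cV}).

Suppose that $m=2$. Then $d=p=3$ and $q-2<c/2\le c_V\le4(t-1)$. This forces $t=q/3$ and $v=3q$. The integer $(3q-1)/c_V$ then lies strictly between $2$ and $4$, although it is prime to $3$.

\medskip
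\emph{The case $v=q$.} By (\ref{cV}), $c_V=q-1$. So $q-1$ divides $\delta$, hence $n-1$, and $n\in\{q,q^2\}$.

Suppose that $n=q^2$. Then $m=2$, $d=p=3$, $t=q$ and $c=2(q-1)$, and (\ref{tr}) gives $\delta(N)=(q-1)^2$. If $N$ were a chief factor, its jump would be $q-1$, and $C$ would act on it by $\theta^{q-1}=\pm1$. This is absurd since $t>3$. So the Claim applies and $c_0\le4$. If $q>9$, Zsigmondy's theorem gives a prime $\pi\ge5$ dividing $q-1$ but no $3^j-1$ with $1<3^j<q$. An automorphism of order $\pi$ induced by $C$ centralizes all chief factors within $N$, hence $N$. So $\pi\mid c_0$, a contradiction. If $q=9$, the squares in $C$ centralize $N$, so $c_0=4$. Then $N=[Q,Q]$ is central in the two-generator group $Q$, whence $t=3$, again a contradiction.

Therefore $n=q$, $m=2q-1$ and $\delta=m(q-1)$. Since $c\mid\delta$ and $c>2q(q-2)$, we have $c=\delta$. Choose a coordinate $x$ on $\cX/Q$ with its pole below $P$, on which $C$ acts by scalars. By Artin-Schreier theory, the characters of $Q$ correspond to a $C$-invariant $\F_p$-space of $q$ polynomials in $x$ whose exponents are all prime to $p$. The nonzero ones have degree $m$. The subgroup of order $m$ of $C$ centralizes $Q$, so it fixes these polynomials. Hence they are scalar multiples of $x^m$, and their coefficients form an $\F_q$-line. After scaling $x$, the curve $\cX$ is $y^q-y=x^{m}$.
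\end{proof}

\begin{proposition}\label{Bq}
If $q^2$ divides $|G|$ and a Sylow $p$-subgroup of $G$ is as in Lemma \ref{sylp}(i), then $G$ does not have type (B).
\end{proposition}
\begin{proof}
Suppose it does. We have $n=q$, $\delta=q-1$, $c\mid q-1$ and $\ell=qk$ for an integer $k$. Lemma \ref{types} gives $e(k-2)(q-2)=kqc$. So $k=2+qj$ with $j\ge1$, and
$$ej(q-2)=(2+qj)c.$$
Thus $j\mid2(q-1)$. Since $q-2$ is prime to $2c$, also $q-2\mid j+1$. Then $j\ge q-3>2(q-1)/3$, so $j+1\in\{q,2q-1\}$. Neither number is divisible by $q-2$.
\end{proof}

\begin{proposition}\label{prime}
Let $q=p\ge11$. Then $G$ does not have type (T), and if it has type (B) then it fixes a point.
\end{proposition}
\begin{proof}
\emph{Type (B).} By Lemma \ref{sylp} and Proposition \ref{Bq}, $Q$ is a Sylow subgroup of order $p$. Let $\varphi$ be the number of its fixed points; then $\varphi\equiv\ell\not\equiv0\pmod p$. From
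$$2p(p-2)=p(2g(\cX/Q)-2)+\varphi(m+1)(p-1)$$
we get $m+1=pk$ and $2g(\cX/Q)=(2-\varphi k)(p-1)$.

If $\varphi k=2$, then $\cX/Q$ is rational. The exceptions in (R2) have smaller genus or have $m=1$, so $Q$ is normal. The tame cover $\cX/Q\to\cX/G$ has at most two branch points, and it follows that $G$ fixes $P$.

If $\varphi k=1$, then $\delta=(p-1)^2$, and $c\le2p$ by (R1) applied to $\cX/Q$. Lemma \ref{types} gives $e(\ell-2)(p-2)=\ell c$. Since $\ell\equiv1\pmod p$, we have $\ell\ge p+1$ and
$$e\le\frac{2p(p+1)}{(p-1)(p-2)}<3.$$
As $\ell\mid2e(p-2)$, we may write $\ell j=4(p-2)$ with $j\le3$ and $j\equiv-8\pmod p$. The only solution is $p=11$, $\ell=12$, $e=2$, $c=15$. But then $c\nmid\delta$.

\emph{Type (T).} By \cite[XIII, 2.12]{SGA}, $G$ is generated by three elements with product $1$ whose orders are the ramification indices. Since $\rho>11$, the possibilities are as follows.
$$\begin{array}{c|c|c|c}
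\text{indices}&(2,3,k),\ k=7,\dots,13&(2,4,5)&(2,4,6),\ (3,3,4)\\ \hline
\rho&42,\ 24,\ 18,\ 15,\ 66/5,\ 12,\ 78/7&20&12
\end{array}$$
So $p\le41$, and $p$ divides $|G|=2p(p-2)\rho$ exactly once.

Suppose that $G$ is $p$-solvable. Then $G/O_{p'}(G)$ is an extension of a group of order $p$ by a cyclic group of order dividing $p-1$. The layer of degree $p$ is unramified, so the cyclic cover of $\cX/G$ below it has positive genus. All three generators therefore have nontrivial images in the cyclic group. In the table this is possible only for $(2,3,12)$, with a cyclic group of order $6$. Then $p<\rho=12$ and $6\mid p-1$, contrary to $p\geq 11$.

So $G$ has a nonabelian composition factor $T$ with $p\mid|T|$ and $|T|\le84p(p-2)\le134316$. By Lemma \ref{sylpi} and (R3), either $T=\PSL(2,r)$, or $p=11$ and $T=M_{11}$, or $p=13$ and $T$ is $\PSL(3,3)$ or $\PSU(3,4)$. The last three groups have orders $7920$, $5616$ and $62400$, which do not divide $|G|$. If $r\ne p$, then $2p\mid r\pm1$, and the bound on $|T|$ leaves
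$$(p,r)=(11,23),\ (13,25),\ (13,27),\ (19,37).$$
In each case $r\nmid|G|$. If $r=p$, then $(p^2-1)/4$ divides $(p-2)\rho$, which leaves
$$(p,\rho)=(11,20),\ (13,42),\ (17,24),\qquad\text{with } |G|/|T|=6,\ 11,\ 5.$$
Let $L$ be the last term of the derived series of $G$. Its solvable radical has order dividing $6$, $11$ or $5$, and so is central in $L$. The Schur multiplier of $T$ has order $2$. Hence $|G/L|$ is $3$ or $6$ in the first case, $11$ in the second and $5$ in the third. Generators of orders $(2,4,5)$, $(2,3,7)$ and $(2,3,8)$, respectively, allow no such quotient.
\end{proof}

\section{Large prime powers}

This section is devoted to the following result.

\begin{proposition}\label{large}
If $q\ge p^2$ and $q$ exceeds a suitable absolute constant, then a group $G$ of type (B) fixes a point.
\end{proposition}

Assume throughout that $G$ has type (B) and fixes no point, and that $q\geq p^2$ is large. All implied constants and all $o(1)$ terms are uniform in $p$, $\cX$ and $G$.

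Let $W$ be the subgroup generated by the conjugates of $Q$. The cover $\cX/W\to\cX/G$ is tame with at most two branch points. So $\cX/W$ is rational, $G/W$ is cyclic of order $w\le e$ prime to $p$, and $W$ is transitive on both orbits in (B). We record three facts.
\begin{itemize}
\item[(a)] \emph{An elementary abelian section of $G$ of order $\pi^k$, $\pi\ne p$, has $k=O(\log q)$.} Indeed, $\pi^{k-1}\mid2(q-2)$ by Lemma \ref{sylpi}.
\item[(b)] \emph{If $W$ acts nontrivially on a representation of $G$ of dimension $k\le q/12$ in characteristic different from $p$, then $e<4k$.} Indeed, $\eta\ge1/(3k)$ by Lemma \ref{local}(iii), and $1/e>\eta-1/q$.
\item[(c)] \emph{Let $N$ be normal in $G$. If $\cX/N$ is not rational, or if $WN/N$ is not a $p$-group, then $\rho\le6|G/N|$.} For if $\rho>6|G/N|$, Lemma \ref{types} applies to $N$. Then $\cX/N$ is rational and $G/N$ permutes one, two or three branch points. So $G/N$ embeds in $S_3$, or $WN/N$ fixes a point. Either way $WN/N$, being generated by $p$-elements, is a $p$-group.
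\end{itemize}

The first step can also be deduced from \cite[Theorem 1.2]{Ka}. We give a short direct proof.

\begin{lemma}\label{solv}
$G$ is not solvable.
\end{lemma}
\begin{proof}
Suppose that it is. Let $A=O^p(W)$ be the smallest normal subgroup of $W$ with $p$-group quotient. The cover $\cX/A\to\cX/W$ is branched over at most one point, so $G/A$ fixes the point of $\cX/A$ below $P$. Hence $A\ne1$.

Let $A/A_1$ be a chief factor of $G$. Its order is $\pi^k$ with $\pi\ne p$. Define $N$ by $N/A_1=O_p(W/A_1)$. Then $W/N=V\rtimes S$, where $V=AN/N$ has order $\pi^k$ and $S$ is a $p$-group acting faithfully on $V$. Also $S\ne1$, because $W$ is generated by $p$-elements. By (a) and (b), $w=O(\log q)$.

Consider the $V$-cover $\cY=\cX/N\to\cZ=\cX/AN$. The point of $\cZ$ below $P$ is fixed by $G$, so its inertia group in $V$ is normal in $G/N$. It is not $V$, since otherwise $G/N$ would fix a point and $S$ would be normal. So it is trivial.

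If the cover is ramified, its branch points are therefore the $|S|$ points below the tame orbit, and
$$\frac1\rho\ge\frac{2g(\cY)-2}{|G/N|}\ge\frac1w\Big(1-\frac1\pi-\frac2{|S|}\Big).$$
This gives $\rho\le10w$, unless $\pi=2$ and $|S|=3$. In that case $|V|\le4$, and (c) gives $\rho\le72w$. Both bounds contradict $\rho>q$.

So the cover is unramified, and $g(\cZ)\ge1$. Then $|V|$ divides $\ell$ and $\ell'$, hence $2(q-2)$. As $|V|>2$, the prime $\pi$ is odd and $|V|<q$. Let $d$ be the order of $\pi$ modulo $p$ and let $j=\lfloor k/d\rfloor$. With subscripts denoting $p$-parts,
$$|S|\le|\GL(k,\pi)|_p=(\pi^d-1)_p^{\,j}\,(j!)_p\le(\pi^d/2)^j2^j<q.$$
If $g(\cZ)=1$, then $|G/AN|\le24$ and (c) bounds $\rho$. If $g(\cZ)\ge2$, then (R1) gives
$$\rho\le |S|w/g(\cZ)\le w\sqrt{3|S|}=O(\sqrt q\log q).$$
This again contradicts $\rho>q$.
\end{proof}

Let $R$ be the solvable radical of $G$ and let $\bar G=G/R$. Bars will denote images in $\bar G$ and the ramification data of $\bar G$ on $\cX/R$. By Lemma \ref{sylpi} and (R3), the socle $T$ of $\bar G$ is simple of $2$-rank two. It lies in $\bar W$, so $q<6|\Aut(T)|$ by (c). Therefore $T$ is $\PSL(2,r)$, $\PSL(3,r)$ or $\PSU(3,r)$, where $r=\pi^f$ for an odd prime $\pi$, and
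$$\log q=O(\log r).$$
In particular $r$ is large. The groups $\PSL(3,r)$ and $\PSU(3,r)$ contain a product of two cyclic groups of order $r_1=(r\mp1)/\gcd(3,r\mp1)$. So in these two cases Lemma \ref{sylpi} gives
\begin{equation}\label{r1}
r_1\mid2(q-2).
\end{equation}

\begin{lemma}
$\pi=p$.
\end{lemma}
\begin{proof}
Suppose that $\pi\ne p$. Since $T$ has an elementary abelian subgroup of order $r$, (a) gives $f=O(\log q)$. The adjoint action on matrices over $\F_r$ or $\F_{r^2}$ is a faithful representation of $\Aut(T)$ over $\F_\pi$ of dimension at most $18f$. By (b), $e<72f$. The curve $\cX/R$ has genus at least $2$, by Dickson's list and (R1). Hence
$$\frac1q>\frac{2g(\cX/R)-2}{|\bar G|}=\frac{\bar\delta-1}{\bar n\bar c}-\frac1{\bar e}=\frac1{\bar n}\Big(\frac{k}{\bar e}-\frac1{\bar c}\Big)>0,$$
where $k=\bar e\bar\delta/\bar c-\bar n$ is a positive integer. The last bracket is at least $1/(2\bar e)$ if $\bar c\ge2\bar e$, and it is always at least $1/(\bar c\bar e)$. It follows that
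\begin{equation}\label{cross}
q<2\bar n\bar e^2=O(\bar nf^2),\qquad \bar\delta/(\bar n\bar c)<4.
\end{equation}

Let $T$ be $\PSL(3,r)$ or $\PSU(3,r)$. Its Sylow $\pi$-subgroups have order $r^3$ and exponent $\pi$, so $r^2\mid q-2$. Together with (\ref{r1}), this gives $q>r^2(r-1)/6$. On the other hand, the $p$-part of $|\Aut(T)|=2fr^3(r^2-1)(r^3\mp1)$ is $O(fr^2)$. So (\ref{cross}) gives $q=O(f^3r^2)$, a contradiction.

Let $T=\PSL(2,r)$. Then $Q_0=\bar Q\cap T$ is cyclic, say of order $p^j$, and $\bar n\le fp^j$. Suppose that $j\geq1$. The normalizer of $Q_0$ in $\Aut(T)$ induces at most $2f$ automorphisms on it. So, by Lemma \ref{local}(i), the first jump of $Q_0$ is at least $\bar c/(2f)$. Each upper jump of a cyclic $p$-group is at least $p$ times the preceding one \cite{Sch}. Summing the Swan conductors of the faithful characters of $Q_0$, we obtain
$$\bar\delta\ge\delta(Q_0)\ge\tfrac23p^j\cdot p^{j-1}\bar c/(2f).$$
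By (\ref{cross}), $p^{j-1}<12f^2$. Thus $\bar n=O(pf^3)$, also when $j=0$. Since $p\le\sqrt q$, we get $q=O(\sqrt q\,\log^5q)$, a contradiction.
\end{proof}

From now on $r=p^f$ and $q=p^h$.

\begin{lemma}\label{gcd}
The number $\Delta=\gcd(r^2-1,2(q-2))$ is $r^{o(1)}$, and $T=\PSL(2,r)$.
\end{lemma}
\begin{proof}
Let $K=\lceil\sqrt{\log r}\,\rceil$. By the pigeonhole principle there are integers $k,j$ with $1\le k\le K$, $|j|\le2f/K$ and $kh\equiv j\pmod{2f}$. Modulo $\Delta/2=\gcd(r^2-1,q-2)$ we have $2^k\equiv q^k\equiv p^j$. Hence $\Delta/2$ divides the nonzero integer $2^k-p^j$ or $2^kp^{-j}-1$, according to the sign of $j$. So $\Delta\le2^{K+1}r^{2/K}=r^{o(1)}$. This rules out (\ref{r1}).
\end{proof}

\begin{lemma}\label{str}
There is a normal $p$-subgroup $U$ of $G$ such that $W/U$ is $\SL(2,r)$ or $\PSL(2,r)$. The image of $Q$ in $G/U$ has order $r$. The number $c$ has a divisor $c_1=r^{1-o(1)}$ which divides $r-1$. Moreover,
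$$\ell=(r+1)\alpha b,\qquad\ell'=r(r-1)\beta|U|,$$
where $b=[U:U\cap Q]$, and $\alpha,\beta$ are positive integers prime to $p$ of size $r^{o(1)}$.
\end{lemma}
\begin{proof}
Let $E$ be a stabilizer in the tame orbit, and put $c_1=|\bar C\cap T|$ and $e_1=|\bar E\cap T|$. Each of these numbers divides $(r-1)/2$ or $(r+1)/2$. Considering the $T$-orbits on $\cX/R$, we see that $(r^2-1)/(2c_1)$ divides $\ell$ and that $(r^2-1)/(2e_1)$ divides $\ell'$. Since $\gcd(\ell,\ell')$ divides $2q(q-2)$,
$$\frac{r^2-1}{2\lcm(c_1,e_1)}\ \text{ divides }\ \Delta.$$
So $c_1$ and $e_1$ are both $r^{1-o(1)}$. One of them divides $(r-1)/2$ and the other divides $(r+1)/2$.

As $e\geq e_1$, it follows from (a) and (b) that $W$ centralizes every abelian chief factor of $G$ of order prime to $p$. It also lies in the kernel of every character of the abelian group $\bar G/T$, so $\bar W=T$. The group $\bar C\cap T$ normalizes the nontrivial $p$-subgroup $\bar Q$ of $T$. Hence $c_1\mid(r-1)/2$ and $e_1\mid(r+1)/2$. As $c_1>\sqrt r$, this group is irreducible on the Sylow $p$-subgroup of $T$ containing $\bar Q$. So $|\bar Q|=r$.

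The solvable group $W\cap R$ centralizes its chief factors of order prime to $p$. So it has a normal complement to each of its Sylow subgroups for primes other than $p$ \cite[VI.5.4]{Hu}. The intersection of these complements is a normal Sylow $p$-subgroup $U$. By coprime action the $p$-elements of $W$ centralize $(W\cap R)/U$. Hence $W/U$ is a central extension of $T$ by a $p'$-group. It is generated by $p$-elements, so it is perfect, and it equals $\SL(2,r)$ or $\PSL(2,r)$.

The image of $W_P$ in $W/U$ lies between a Sylow $p$-subgroup and its normalizer. The image of $W\cap E$ lies in a torus of index $r(r-1)$. Since $W$ is transitive on both orbits, we get the formulas for $\ell$ and $\ell'$, with $\alpha\mid r-1$ and $\beta\mid r+1$. Then $\alpha$ and $\beta$ divide $\gcd(\ell,\ell')$, hence $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
By Lemmas \ref{types} and \ref{str},
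\begin{equation}\label{key}
2q(q-2)=(r+1)\alpha b(\delta-1)-r(r-1)\beta|U|.
\end{equation}
Since $c_1$ divides $\delta$ and $r-1$, it divides $2(q^2-2q+\alpha b)$. Three residues modulo $f$ can be translated simultaneously into the interval $[0,2f/3]$. Do this for the exponents of $p$ in $q^2$, $q$ and $b$, and call the results $x,y,z$. Then $c_1$ divides $2(p^x-2p^y+\alpha p^z)$. This integer has absolute value at most $r^{2/3+o(1)}<c_1$, so it is zero. Hence $x\le y$. Put $\kappa=p^{y-x}$. As $p\nmid\alpha$ and $h\equiv x-y\pmod f$, we obtain
$$\alpha=2\kappa-1,\qquad q\kappa=r^i\quad\text{for some }i\ge1.$$
In particular $\kappa=r^{o(1)}$. If $i=1$, multiplying (\ref{key}) by $\kappa^2$ and reducing modulo $r+1$ gives
\begin{equation}\label{plus}
r+1\ \text{ divides }\ 2\big(2\kappa+1+\beta\kappa^2|U|\big).
\end{equation}

Let $\cZ=\cX/U$, let $S$ be the image of $Q$ in $G/U$, and let $B$ be its normalizer in $G/U$. Then $S$ is a Sylow $p$-subgroup, $B$ has index $r+1$, and the stabilizer $S\rtimes C$ of the point below $P$ has index $\alpha$ in $B$. The $p'$-group $B/S$ acts faithfully on $\cZ/S$. This curve is not elliptic, because $c>24$.

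\emph{Suppose that $g(\cZ/S)\ge2$.} By (R1),
$$2g-2\ge|U|\,r\,(2g(\cZ/S)-2)\ge\frac{|U||B|}{42}=\frac{|G|}{42(r+1)}.$$
So $q<42(r+1)$, and $i=1$. As $|B|\ge r(r-1)/2$, the same inequality gives $\kappa^2|U|=O(1)$. The right side of (\ref{plus}) is then positive and of size $r^{o(1)}$, which is impossible.

\emph{Suppose that $\cZ/S$ is rational.} Then $B/S$ is cyclic or dihedral, and $\alpha\le2$. So $\alpha=\kappa=1$, $q=r^i$ and $B=S\rtimes C$. The curve $\cZ$ has $r+1$ wild points, one for each Sylow $p$-subgroup of $G/U$. These subgroups intersect trivially, so $S$ fixes one point and acts freely elsewhere. With $\delta_0=\delta(S)$, formula (\ref{rh}) for $S$ and for $G/U$ gives
$$2g(\cZ)-2=\delta_0-(r+1)=(r+1)(\delta_0-1)-r(r-1)\beta.$$
Hence $\delta_0=(r-1)\beta$. The two fixed points of $C$ on $\cZ/S$ lie below the wild points. So $B$ acts freely on the tame orbit in $\cZ$, and $e\mid r+1$.

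Since $g(\cZ)=r^{1+o(1)}$ at most, while $g\ge(r-1)^2$, we have $U\ne1$. The cover $\cX\to\cZ$ is ramified. Otherwise the preimage of $S$ in $G$ would be a $p$-group with rational quotient and just one short orbit, of length $|U|>1$. So the cover ramifies over all $r+1$ wild points, and
\begin{equation}\label{last}
2g-2\ge|U|\Big((r-1)\beta-(r+1)+\tfrac43(r+1)\Big)>|U|(r-1)\big(\beta+\tfrac13\big).
\end{equation}
Therefore, as $3\beta<r$,
$$q<\rho=\frac{e\ell'}{2g-2}<\frac{r(r+1)\beta}{\beta+1/3}<r^2.$$
Thus $q=r$. Now (\ref{last}) gives $\beta|U|<2r$, so $|U|$ divides $r$. By (\ref{plus}), $6+2\beta|U|=j(r+1)$ with $1\le j\le4$. Hence $|U|$ divides $6-j$, and $r+1\le6+10\beta$. This contradicts $\beta=r^{o(1)}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q_0>42$ larger than the constant of Proposition \ref{large}, and let $G=\Aut(\cX)$. A group of type (T) has $\rho\le42$. So this type is excluded by $q\geq q_0$, or by Proposition \ref{prime} when $q=p\geq 11$. If $G$ has type (A), Proposition \ref{A} and Lemma \ref{rec} give (i). If $G$ has type (B), it fixes a point by Proposition \ref{prime} or \ref{large}, and Proposition \ref{fix} gives (ii).
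\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Lemma \ref{sylp} to a Sylow $p$-subgroup $S$ of $G$. In case (ii) of that lemma, the $G$-orbit of the fixed point of $S$ has length congruent to $1$ modulo $q^2$ and at most $2(q-1)$. So in that case $G$ fixes a point.

Let $q\ge9$. Then $\rho>q$, and $G$ has wild points. Type (B) is excluded by Proposition \ref{Bq} in case (i), and by the value of $|G|$ in Proposition \ref{fix} in case (ii). So $G$ has type (A). The subgroups provided by Proposition \ref{A} lie in $G$ and so consist of $\F$-automorphisms. Lemma \ref{rec} applies over $\F$.

Let $q=p\le7$. Case (ii) is excluded by the hypothesis for $q=3$. In case (i), the abelian group $S$ is generated by the stabilizers $Q_1,Q_2$ of points in its two short orbits, so $S=Q_1\times Q_2$. By the last assertion of Lemma \ref{rec}, $\cX$ is an Artin-Mumford curve over the algebraic closure of $\F$. By (\ref{H}), $G$ is its full automorphism group. So $G$ contains the required cyclic group $C$, and Lemma \ref{rec} applies over $\F$.

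Finally, if $\F=\F_q$, the substitution $x\mapsto ax$ transforms $\cM_a$ into $\cM_1$.
\end{proof}

\end{document}
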